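# Cones and the Thomason model structure on the category of strict 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ara and Maltsiniotis that small strict 2-categories carry a proper combinatorial model structure of Thomason type, Quillen equivalent to simplicial sets. The proof rests on one fact: the Street nerve takes the attachment of a cone on a finite poset to a homotopy pushout. It uses no Dwyer maps, no Gray cylinders and no comparison of nerves. It also shows that one barycentric subdivision may be used in place of two.

**Contents.** Introduction. 1. Simplicial sets and nerves of 2-categories. 2. Admissible monomorphisms. 3. Attaching a cone to a 2-category. 4. The 2-categorical Thomason theorem.

## Introduction

Through its nerve, every small category has a homotopy type, and by a theorem of Quillen recorded in [Il] one obtains in this way the whole homotopy category of spaces. Thomason [Th] lifted this to a Quillen equivalence by transferring the model structure of simplicial sets to $\mathcal{C}at$. The obstacle is that the nerve behaves badly on pushouts. He overcame it by subdividing twice, which turns the boundary inclusion of a simplex into a *Dwyer map*. Pushouts along Dwyer maps have the expected homotopy type.

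Street's nerve [St1] allows the same question to be asked of strict $n$-categories. For $n=2$, let $N$ denote this nerve and $c_2$ its left adjoint. The model structure was proposed by Worytkiewicz, Hess, Parent and Tonks [WHPT]. Ara and Maltsiniotis found errors in their argument and proved the case $k=2$ of the following statement [AM1, théorème 6.27 and corollaire 6.32].

**Theorem.** *Let $k\geq1$. The category $2\text{-}\mathcal{C}at$ has a proper combinatorial model structure whose weak equivalences are created by $N$, whose fibrations are created by $Ex^kN$, and which is generated by the images under $c_2Sd^k$ of the boundary and horn inclusions. The adjunction $(c_2Sd^k,Ex^kN)$ is a Quillen equivalence.*

The proof in [AM1] follows Cisinski's version [Ci] of Thomason's argument. It factors each twice subdivided boundary inclusion as a sieve with a right adjoint retraction, followed by a cosieve. A calculus of sieves and cosieves then reduces the existence of the model structure to two conditions:

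- (d′) if a sieve of posets $E'\to E$ has a right adjoint retraction, every pushout of $c_2NE'\to c_2NE$ is a weak equivalence;
- (e) the unit $NE\to Nc_2NE$ is a weak equivalence for every poset $E$.

For (d′), a class of oplax deformation retracts is shown to be stable under pushout, by a long computation [AM1, §7]. Condition (e) is deduced from the comparison of nerves of Bullejos and Cegarra [BC]. The Quillen equivalence is deduced from theorems of Chiche [Ch] and of Illusie and Quillen.

For arbitrary $n$, condition (e) was obtained in [AM2], and the equivalence of homotopy categories by Gagna [Ga]. A recent preprint of OpenAI [OA] proves the theorem, with two subdivisions, for all $n\leq\infty$, and its treatment of (d′) is much lighter than the original one. It constructs a zigzag of two relative Gray cylinders, extends them across an arbitrary pushout, and glues the resulting equivalences by induction on a finite poset. It also proves (e), and then returns to the geometry of Dwyer maps to treat the generating cofibrations.

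The point of the present article is that in dimension 2 the reduction to (d′) and (e) can be dropped. After *one* subdivision, a boundary inclusion is the inclusion of a poset $E$ in its cone. Attaching this cone to a 2-category adds a single object $\infty$, and the cells from an old object to $\infty$ form a comma category over $E$. A pushout in $\mathcal{C}at$ keeps only the connected components of that comma category, which is why one subdivision fails there. A pushout in $2\text{-}\mathcal{C}at$ keeps all of it, and has the right homotopy type with no hypothesis on the shape of $E$ (Proposition 3.4). The model structure, its properness and the Quillen equivalence follow formally from this one proposition.

Apart from the definition of the nerve, we use only the transfer lemma and classical facts on simplicial sets. The case $k=1$ appears to be new. Unlike [OA], we prove nothing for $n\geq3$.

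Several ingredients have earlier sources. The comparison map of Section 2 is the one studied by Thomason. Reaching the Quillen equivalence through the unit goes back to Fritsch and Latch [FL], and is also the route of [OA]. The formulas of 3.1 are a special case of those of [AM1, 8.16], where they are used, after the main theorem, to study cofibrant objects; we verify them here. The same cone pushout, for simplicial categories, defines Lurie's straightening functor [Lu, §2.2.1]. Finally, the induction in 3.4 has the same pattern as that of [OA]: contract if there is a greatest element, and split otherwise. There it runs over the new objects of a pushout. Here there is one new object, and it runs over labels carried by the arrows into that object.

**Organisation of the article.** Section 1 states the standard facts that we use. Section 2 introduces the monomorphisms whose attachment is respected by the nerve. Section 3, which contains all the 2-categorical work, shows that cone inclusions are among them. The theorem is deduced in Section 4.

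**Notation and terminology.** All 2-categories are small and strict, and all 2-functors are strict. We write $C(x,y)$ for a hom-category. Horizontal composition is denoted by juxtaposition, a 1-cell standing for its identity 2-cell when needed. Vertical composition is denoted by $\circ$ and binds less tightly. Posets are regarded as 2-categories. We write $\Delta_m$ both for the poset $\{0<\dots<m\}$ and for its nerve. The *cone* $E^{\triangleright}$ of a poset $E$ is obtained by adding a new greatest element $\infty$.

## 1. Simplicial sets and nerves of 2-categories

**1.1.** The category $\widehat{\Delta}$ of simplicial sets has a proper model structure, generated by the set $I$ of boundary inclusions $\partial\Delta_m\to\Delta_m$ and the set $J$ of horn inclusions. We use the following facts (see [GJ], [Ci]).

- The cofibrations are the monomorphisms, and each is a transfinite composite of pushouts of elements of $I$.
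- Weak equivalences are stable under filtered colimits, hence under transfinite composition.
- (*Gluing lemma.*) An objectwise weak equivalence between spans $X\leftarrow K\to L$ whose right legs are monomorphisms induces a weak equivalence of pushouts.
- The nerve of a poset with a greatest element is contractible.

**1.2.** Let $Sd$ be the subdivision functor and $Ex$ its right adjoint. If $E_m$ is the poset of non-empty proper subsets of $\{0,\dots,m\}$, then $Sd$ takes $\partial\Delta_m\to\Delta_m$ to the nerve of the inclusion $E_m\to E_m^{\triangleright}$.

The last vertex map $\ell:Sd\,X\to X$ and its transpose $X\to Ex\,X$ are natural weak equivalences ([Ka]; [Ci, 2.1.27 and 2.3.19]). Hence $Sd$ and $Ex$ preserve and reflect weak equivalences. The unit $X\to Ex\,Sd\,X$ is a weak equivalence, because its composite with $Ex(\ell)$ is the transpose of $\ell$. So a map $Sd\,X\to Y$ is a weak equivalence if and only if its transpose $X\to Ex\,Y$ is one.

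**1.3.** Let $E$ be a poset and $C$ a 2-category. An *$E$-diagram* $u$ in $C$, or normalised oplax functor, consists of objects $u_a$, 1-cells $u_{ab}:u_a\to u_b$ for $a\leq b$, and 2-cells $u_{abc}:u_{ac}\Rightarrow u_{bc}u_{ab}$ for $a\leq b\leq c$. One requires that $u_{aa}$, $u_{aab}$ and $u_{abb}$ be identities, and that

$$u_{cd}u_{abc}\circ u_{acd}=u_{bcd}u_{ab}\circ u_{abd}\qquad(a\leq b\leq c\leq d).\tag{1}$$

This equation is automatic when two indices coincide.

The *Street nerve* $NC$ has the $\Delta_m$-diagrams in $C$ as its $m$-simplices, and the simplicial operators act by reindexing [St2], [Du]. This is the functor $N_2$ of [AM1], and on categories it is the usual nerve. A simplicial map $NE\to NC$ is the same thing as an $E$-diagram in $C$: the simplices of dimension at most 2 supply the data, and those of dimension 3 supply (1).

The category $2\text{-}\mathcal{C}at$ is locally presentable, and $N$ has a left adjoint $c_2$. Filtered colimits of 2-categories are computed on cells, and a simplex consists of finitely many cells subject to finitely many equations. Thus $N$ preserves filtered colimits. A 2-functor is called a *weak equivalence* if its nerve is one. These maps are stable under filtered colimits, transfinite composition and retracts.

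**1.4. Transfer lemma** [Hi, Theorem 11.3.2]. *Let $\mathcal C$ be a locally presentable category, and let $F:\widehat{\Delta}\to\mathcal C$ have a right adjoint $U$. Suppose that $U$ takes transfinite composites of pushouts of elements of $F(J)$ to weak equivalences. Then $\mathcal C$ has a combinatorial model structure, generated by $(F(I),F(J))$, whose weak equivalences and fibrations are created by $U$. In particular $(F,U)$ is a Quillen adjunction.*

## 2. Admissible monomorphisms

**2.1.** Let $K\to L$ be a monomorphism of simplicial sets, $A$ a 2-category and $u:K\to NA$ a map. Form the pushout $B=A\amalg_{c_2K}c_2L$ along the transpose of $u$. The map $NA\to NB$ and the transpose $L\to NB$ of $c_2L\to B$ agree on $K$, so they define a *comparison map*

$$\rho:NA\amalg_KL\longrightarrow NB,$$

natural in all the data. We call $K\to L$ *admissible* if $\rho$ is a weak equivalence for every $A$ and every $u$.

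**Proposition 2.2.** *Admissible monomorphisms are stable under pushout and transfinite composition.*

*Proof.* Let $K'\to L'$ be a pushout of $K\to L$. Since $c_2$ preserves pushouts, the comparison map for $K'\to NA$ is the comparison map for the composite $K\to K'\to NA$. This proves the first assertion.

Let $K=K_0\to K_1\to\cdots$ be a continuous transfinite sequence of admissible monomorphisms. Given $K\to NA$, put $A_\lambda=A\amalg_{c_2K}c_2K_\lambda$. We show by induction that $\rho_\lambda:NA\amalg_KK_\lambda\to NA_\lambda$ is a weak equivalence. The map $\rho_0$ is the identity, and $\rho_{\lambda+1}$ is the composite

$$NA\amalg_KK_{\lambda+1}\longrightarrow NA_\lambda\amalg_{K_\lambda}K_{\lambda+1}\longrightarrow NA_{\lambda+1}.$$

The first arrow is a pushout of $\rho_\lambda$ along a monomorphism, and the second is a comparison map for $K_\lambda\to K_{\lambda+1}$. Both are weak equivalences. At a limit ordinal, $\rho_\lambda$ is the filtered colimit of the preceding maps. ∎

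## 3. Attaching a cone to a 2-category

In this section we fix a poset $E$, a 2-category $A$ and an $E$-diagram $u:NE\to NA$.

**3.1.** We define a 2-category $B$ by adding one object $\infty$ to $A$. The 2-category $A$ is full in $B$, the category $B(\infty,\infty)$ is terminal, and $B(\infty,x)$ is empty for $x$ in $A$.

The objects of $B(x,\infty)$ are the pairs $(a,f)$, with $a\in E$ and $f:x\to u_a$ a 1-cell of $A$. We call $a$ the *label* of $(a,f)$. There is no morphism $(a,f)\Rightarrow(b,g)$ unless $a\leq b$. In that case there is one, written $[\alpha]$, for each 2-cell $\alpha:u_{ab}f\Rightarrow g$ of $A$. (The source and target are part of the data of $[\alpha]$.) Its composite with $[\beta]:(b,g)\Rightarrow(c,h)$ is

$$[\beta]\circ[\alpha]=[\,\beta\circ u_{bc}\alpha\circ u_{abc}f\,].\tag{2}$$

The identity of $(a,f)$ is $[1_f]$. Given a third morphism $[\gamma]$, with target of label $d$, the interchange law puts the two bracketings of $[\gamma]\circ[\beta]\circ[\alpha]$ in the form

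$$[\,\gamma\circ u_{cd}\beta\circ u_{cd}u_{bc}\alpha\circ\omega f\,],$$

where $\omega$ is one or the other side of (1). So composition is associative.

Horizontal composition with a 1-cell $p$ or a 2-cell $\pi$ of $A$ is given by $(a,f)p=(a,fp)$ and $[\alpha]\pi=[\alpha\pi]$. Its associativity, unit and interchange laws follow from those of $A$. Thus $B$ is a 2-category.

We extend $u$ to an $E^{\triangleright}$-diagram in $B$ by setting

$$u_\infty=\infty,\qquad u_{a\infty}=(a,1),\qquad u_{ab\infty}=[1]:(a,1)\Rightarrow(b,u_{ab}).$$

For $d=\infty$, both sides of (1) equal $[u_{abc}]$, by (2). For $[\alpha]:(a,f)\Rightarrow(b,g)$ we also have

$$(a,f)=u_{a\infty}f,\qquad[\alpha]=u_{b\infty}\alpha\circ u_{ab\infty}f.\tag{3}$$

**Proposition 3.2.** *The inclusion of $A$ and the extended diagram exhibit $B$ as the pushout $A\amalg_{c_2NE}c_2N(E^{\triangleright})$.*

*Proof.* Let $G:A\to C$ be a 2-functor, and $v$ an $E^{\triangleright}$-diagram in $C$ whose restriction to $E$ is $Gu$. By 1.3, we must show that $G$ has a unique extension $\bar G:B\to C$ with $\bar Gu=v$. We omit $G$ from the notation. By (3), we are forced to put

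$$\bar G(\infty)=v_\infty,\qquad\bar G(a,f)=v_{a\infty}f,\qquad\bar G[\alpha]=v_{b\infty}\alpha\circ v_{ab\infty}f.\tag{4}$$

These formulas give $\bar Gu=v$ and preserve identities. By interchange, they respect horizontal composition with the cells of $A$. For vertical composition, interchange followed by (1) gives

$$\begin{aligned}
\bar G[\beta]\circ\bar G[\alpha]
&=v_{c\infty}\beta\circ v_{bc\infty}g\circ v_{b\infty}\alpha\circ v_{ab\infty}f\\
&=v_{c\infty}(\beta\circ v_{bc}\alpha)\circ(v_{bc\infty}v_{ab}\circ v_{ab\infty})f\\
&=v_{c\infty}(\beta\circ v_{bc}\alpha\circ v_{abc}f)\circ v_{ac\infty}f\\
&=\bar G([\beta]\circ[\alpha]).\qquad\blacksquare
\end{aligned}$$

**Lemma 3.3.** *If $E$ has a greatest element $e$, the inclusion $i:A\to B$ is a weak equivalence.*

*Proof.* Reindex $u$ along the retraction $E^{\triangleright}\to E$ that sends $\infty$ to $e$. Formula (4) gives a 2-functor $R:B\to A$ with $Ri=1$ and

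$$R(\infty)=u_e,\qquad R(a,f)=u_{ae}f,\qquad R[\alpha]=u_{be}\alpha\circ u_{abe}f.$$

Put $t=u_{e\infty}$. For $w=(a,f)$, put

$$\eta_w=[1]:w\Longrightarrow(e,u_{ae}f)=tR(w).$$

Then $\eta_{wp}=\eta_wp$ for every 1-cell $p$ of $A$ composable with $w$. Moreover $\eta$ is natural in $w$: for $[\alpha]:w\Rightarrow w'=(b,g)$, formula (2) shows that $\eta_{w'}\circ[\alpha]$ and $tR[\alpha]\circ\eta_w$ both equal $[u_{be}\alpha\circ u_{abe}f]$.

In other words, $t$ and $\eta$ form a lax transformation from $iR$ to $1_B$ which is the identity on $A$. It is well known that a lax transformation induces a homotopy [Ce, Lemma 2.6], and the lemma follows. For completeness, we construct the homotopy in our case.

Let $T$ be the 2-category generated by a 2-simplex $\tau:\Delta_2\to NT$. Its objects are $0,1,2$. The categories $T(0,1)$ and $T(1,2)$ are points, and $T(0,2)=\Delta_1$, with $\tau_{02}=0$ and $\tau_{12}\tau_{01}=1$. Map $T$ to $\Delta_1$ by $0\mapsto0$ and $1,2\mapsto1$. Let $\chi:B\to\Delta_1$ send $A$ to $0$ and $\infty$ to $1$. The fibre product $P=B\times_{\Delta_1}T$ consists of $A$, two further objects joined by a single 1-cell $s:\infty_1\to\infty_2$, and the categories

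$$P(x,\infty_1)=B(x,\infty),\qquad P(x,\infty_2)=B(x,\infty)\times\Delta_1,\qquad\text{with } sw=(w,1).$$

Define $H:P\to B$ to be the identity on $A$, to send $s$ to $t$, to be $R$ on $P(x,\infty_1)$, and to be the natural transformation $\eta$ on $P(x,\infty_2)$. It respects composition with $s$, since $H(w,1)=tR(w)$. It respects composition with the cells of $A$, since $R$ does and $\eta_{wp}=\eta_wp$. So $H$ is a 2-functor.

Define $\varphi:\Delta_1\times\Delta_1\to\Delta_2$ by $\varphi(0,\varepsilon)=0$ and $\varphi(1,\varepsilon)=1+\varepsilon$. As $N$ preserves fibre products, we have a simplicial map

$$NB\times\Delta_1\longrightarrow NB\times_{\Delta_1}NT=NP,\qquad(\sigma,\theta)\longmapsto\bigl(\sigma,\ \tau\varphi(\chi\sigma,\theta)\bigr).$$

Its composite with $NH$ is a homotopy from $N(iR)$ to the identity. ∎

**Proposition 3.4.** *For every finite poset $E$, the inclusion $NE\to N(E^{\triangleright})$ is admissible.*

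*Proof.* For a subset $D\subset E$, let $B_D\subset B$ be the 2-category built as in 3.1 from the restriction of $u$ to $D$. By Proposition 3.2, the comparison map of this restriction is

$$\rho_D:X_D=NA\amalg_{ND}N(D^{\triangleright})\longrightarrow NB_D.$$

The simplices of $X_D$ are those of $NA$, together with the weakly increasing sequences in $D^{\triangleright}$ that end at $\infty$. The simplices of $NB_D$ are the simplices of $NB$ all of whose labels lie in $D$. Here the *labels* of a simplex are those of its edges from an object of $A$ to $\infty$.

We claim that *if a simplex $\sigma$ of $NB$ has any labels, it has a greatest one.* Indeed, there is then an index $r$ such that $\sigma_0,\dots,\sigma_r$ lie in $A$ and the later vertices equal $\infty$. For $i\leq r<j$, the 1-cell $\sigma_{r+1,j}$ is an identity, so $\sigma$ provides 2-cells

$$\sigma_{ij}\Longrightarrow\sigma_{i,r+1}\Longrightarrow\sigma_{r,r+1}\,\sigma_{ir}.$$

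Labels weakly increase along 2-cells and are unchanged by precomposition. So the label of $\sigma_{r,r+1}$ is the greatest.

We now prove that $\rho_E$ is a weak equivalence, by induction on the cardinality of $E$. If $E$ is empty, $\rho_E$ is the identity of $NA\amalg\Delta_0$. Otherwise, choose a maximal element $e$.

Suppose that $e$ is the greatest element. Then $NE\to N(E^{\triangleright})$ is a monomorphism between contractible simplicial sets, so its pushout $NA\to X_E$ is a weak equivalence. So is $NA\to NB$, by Lemma 3.3, and hence so is $\rho_E$.

Suppose that $e$ is not the greatest element. Then $D=E\smallsetminus\{e\}$ and $D'=\{a\mid a\leq e\}$ are proper subsets of $E$. A subset of $E$ with a greatest element lies in $D'$ if it contains $e$, and in $D$ otherwise. Applying this to chains and to sets of labels gives

$$X_E=X_D\cup X_{D'},\qquad NB=NB_D\cup NB_{D'}.$$

The intersections are $X_{D\cap D'}$ and $NB_{D\cap D'}$. By induction $\rho_D$, $\rho_{D'}$ and $\rho_{D\cap D'}$ are weak equivalences, and the gluing lemma concludes the proof. ∎

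**Remark 3.5.** The analogous statement in $\mathcal{C}at$ is false. Take $A$ to be a point and $E=E_2$, whose nerve is a circle. Then $X_E$ is a 2-sphere, whereas the pushout in $\mathcal{C}at$ is $\Delta_1$. The pushout in $2\text{-}\mathcal{C}at$ has the same two objects, but the whole poset $E$ as the hom-category between them.

## 4. The 2-categorical Thomason theorem

**Proposition 4.1.** *For $k\geq1$, the functor $Sd^k$ takes monomorphisms to admissible monomorphisms.*

*Proof.* By 1.2 and Proposition 3.4, the elements of $Sd(I)$ are admissible. Since $Sd$ preserves colimits, the case $k=1$ follows from 1.1 and Proposition 2.2. The general case follows by iteration. ∎

**Theorem 4.2.** *Let $k\geq1$. The category $2\text{-}\mathcal{C}at$ has a proper combinatorial model structure, generated by $(c_2Sd^k(I),c_2Sd^k(J))$, in which a 2-functor $f$ is a weak equivalence if and only if $Nf$ is one, and a fibration if and only if $Ex^kNf$ is a Kan fibration. The adjunction*

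$$c_2Sd^k:\widehat{\Delta}\rightleftarrows2\text{-}\mathcal{C}at:Ex^kN$$

*is a Quillen equivalence.*

*Proof.* Put $F=c_2Sd^k$ and $U=Ex^kN$. By 1.2, the functors $U$ and $N$ create the same weak equivalences.

*Existence.* Let $K\to L$ belong to $Sd^k(J)$. It is admissible by Proposition 4.1, and a weak equivalence by 1.2. If $A\to B$ is a pushout of $c_2K\to c_2L$, its nerve is the composite

$$NA\longrightarrow NA\amalg_KL\overset{\rho}{\longrightarrow}NB$$

of a trivial cofibration and a weak equivalence. Weak equivalences are stable under transfinite composition, so the transfer lemma applies.

*Properness.* Right properness is inherited from $\widehat{\Delta}$, because $U$ preserves pullbacks and creates fibrations and weak equivalences.

For left properness, let $A\to A'$ be a weak equivalence and $A\to B$ a cofibration. We must show that $B\to B'=A'\amalg_AB$ is a weak equivalence. Suppose first that $A\to B$ is a pushout of $c_2K\to c_2L$, with $K\to L$ in $Sd^k(I)$. In the commutative square

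$$\begin{array}{ccc}
NA\amalg_KL&\overset{\rho}{\longrightarrow}&NB\\
\downarrow&&\downarrow\\
NA'\amalg_KL&\overset{\rho}{\longrightarrow}&NB'
\end{array}$$

the rows are weak equivalences by Proposition 4.1, and the left column is one by the gluing lemma. Hence so is the right column. Transfinite induction extends this to transfinite composites of such pushouts, using stability under filtered colimits at limit ordinals. Finally, any cofibration $A\to B$ is a retract, under $A$, of such a composite $A\to\tilde B$. Then $B\to B'$ is a retract of the weak equivalence $\tilde B\to A'\amalg_A\tilde B$.

*Quillen equivalence.* Let $X$ be a simplicial set. The map $\varnothing\to Sd^kX$ is admissible. Its comparison map for the empty 2-category is the unit $Sd^kX\to NFX$, which is therefore a weak equivalence. Consequently a 2-functor $FX\to C$ is a weak equivalence if and only if its transpose $Sd^kX\to NC$ is one. By 1.2, this holds if and only if $X\to UC$ is a weak equivalence. ∎

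**Corollary 4.3.** *Give $\mathcal{C}at$ Thomason's model structure, and $2\text{-}\mathcal{C}at$ the structure above with $k=2$. Then the inclusion $\mathcal{C}at\to2\text{-}\mathcal{C}at$ is a right Quillen equivalence.*

*Proof.* The inclusion has a left adjoint, which applies $\pi_0$ to hom-categories. The composite of the inclusion with $Ex^2N$ creates Thomason's fibrations and weak equivalences, and is a right Quillen equivalence [Th]. So the inclusion is a right Quillen functor. It is a Quillen equivalence by two out of three [Ho, Corollary 1.3.15]. ∎

In particular, Chiche's equivalence between the homotopy categories of $\mathcal{C}at$ and $2\text{-}\mathcal{C}at$, which is an input in [AM1], is here a consequence.

**Scholium 4.4.** Conditions (d′) and (e) are also consequences. In fact, $NE'\to NE$ is admissible for *every* sieve of posets, that is, every downward closed subset $E'\subset E$.

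If $E$ is finite, add the elements of $E\smallsetminus E'$ one at a time, in an order extending that of $E$. Adding $e$ attaches, on nerves, the cone on $\{a\mid a<e\}$, so Propositions 3.4 and 2.2 apply. In general, the comparison map is the filtered colimit of those of the sieves $E'\cap S\subset S$, for $S\subset E$ finite.

Taking $E'$ and $A$ empty gives (e). If $NE'\to NE$ is a weak equivalence, the existence argument in 4.2 shows that every pushout of $c_2NE'\to c_2NE$ is one. This gives (d′) under a weaker hypothesis.

**Remark 4.5.** The bound $k\geq1$ is sharp. By 1.3, every map $\partial\Delta_4\to NC$ extends uniquely to $\Delta_4$. So $c_2$ inverts $\partial\Delta_4\to\Delta_4$, and cannot be a left Quillen equivalence.

## References

- [AM1] D. Ara and G. Maltsiniotis, *Vers une structure de catégorie de modèles à la Thomason sur la catégorie des $n$-catégories strictes*, Adv. Math. 259 (2014); arXiv:1305.5086.
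- [AM2] D. Ara and G. Maltsiniotis, *Le type d'homotopie de la $\infty$-catégorie associée à un complexe simplicial*, arXiv:1503.02720.
- [BC] M. Bullejos and A. M. Cegarra, *On the geometry of 2-categories and their classifying spaces*, K-Theory 29 (2003).
- [Ce] A. M. Cegarra, *Homotopy fiber sequences induced by 2-functors*, J. Pure Appl. Algebra 215 (2011); numbering of arXiv:0909.4229.
- [Ch] J. Chiche, *La théorie de l'homotopie des 2-catégories*, thesis, arXiv:1411.6936.
- [Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).
- [Du] J. W. Duskin, *Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories*, Theory Appl. Categ. 9 (2002).
- [FL] R. Fritsch and D. M. Latch, *Homotopy inverses for nerve*, Math. Z. 177 (1981).
- [Ga] A. Gagna, *Strict $n$-categories and augmented directed complexes model homotopy types*, Adv. Math. 331 (2018).
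- [GJ] P. G. Goerss and J. F. Jardine, *Simplicial homotopy theory*, Birkhäuser, 1999.
- [Hi] P. S. Hirschhorn, *Model categories and their localizations*, Amer. Math. Soc., 2003.
- [Ho] M. Hovey, *Model categories*, Amer. Math. Soc., 1999.
- [Il] L. Illusie, *Complexe cotangent et déformations II*, Lecture Notes in Math. 283, Springer, 1972.
- [Ka] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957).
- [Lu] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.
- [OA] OpenAI, *Thomason model structures in every strict higher dimension*, preprint, 25 September 2026, github.com/openai/math, result 317.
- [St1] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987).
- [St2] R. Street, *Categorical structures*, in Handbook of algebra, vol. 1, North-Holland, 1996.
- [Th] R. W. Thomason, *Cat as a closed model category*, Cahiers Topologie Géom. Différentielle 21 (1980).
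- [WHPT] K. Worytkiewicz, K. Hess, P.-E. Parent and A. Tonks, *A model structure à la Thomason on 2-Cat*, J. Pure Appl. Algebra 208 (2007); corrigendum, ibid. 220 (2016).
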